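\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\renewcommand{\thesection}{\Roman{section}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}

\title{On the splitting of spacetimes along causal flows:\\ short proofs and two counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the three splitting theorems of Costa e Silva and Flores \cite{CF} for a spacetime with a complete causal vector field. Two of them receive short proofs at full strength: the topological splitting in the absence of weakly ancestral pairs, and the global standard form of Brinkmann spacetimes. The third asserts that a complete causal conformal Killing field on a strongly causal spacetime has a proper flow, and we show that it is false. It fails for a Killing field of anti-de Sitter space, and also for a parallel null field on a flat $3$-manifold. We replace it by an exact criterion: the flow is proper if and only if it preserves some timelike vector field. The criterion takes a few lines to prove, and it is the only input from causality theory that the Brinkmann theorem needs.
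\end{abstract}

\section{Introduction}

Consider a spacetime $(M^n,g)$, $n\ge2$, carrying a complete causal vector field $X$ with flow $\rho$. When $\rho$ is proper, its orbits form a manifold $M/\R$ and $M$ is diffeomorphic to $\R\times M/\R$. One then says that $M$ \emph{splits topologically}. For a timelike conformal Killing field, Harris \cite{Harris} proved that chronology is enough for this, and Javaloyes and S\'anchez \cite{JS} proved that the metric has a global standard form exactly when $(M,g)$ is distinguishing. General timelike fields were treated by Harris and Low \cite{HL}.

Costa e Silva and Flores \cite{CF} took up the case in which $X$ may be null. Their paper has three main theorems, whose terminology is recalled below.\footnote{All statements and numbers quoted from \cite{CF} are those of the arXiv text. We have not compared it with the journal text.}
\begin{itemize}
\item[(A)] \cite[Thm.~III.12]{CF} If $(M,g)$ is strongly causal and $X$ is future-directed, then $\rho$ is free and Cartan. If moreover there are no weakly ancestral pairs, then $\rho$ is proper.
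\item[(B)] \cite[Thm.~III.16]{CF} If $(M,g)$ is strongly causal and $X$ is conformal Killing, then $\rho$ is proper.
\item[(C)] \cite[Thm.~V.11]{CF} Let $X$ be null and parallel. If $(M,g)$ is causal and $\rho$ is null-polar, or if $(M,g)$ is strongly causal and transversally complete, then the universal cover is a standard Brinkmann spacetime.
\end{itemize}
The longest argument in \cite{CF} is the one for (B), and the second alternative of (C) is deduced from it.

Our results are as follows. We prove (A) and (C) in full, as Theorems \ref{A} and \ref{C}. \emph{Statement (B) is false, so it has no proof at full strength.} Example \ref{ads} refutes it in every dimension with a Killing field, and Example \ref{flat} shows that requiring $X$ to be null, or even parallel and null, does not save it. In its place we prove a necessary and sufficient condition for properness (Theorem \ref{criterion}) and a sufficient condition which covers gradient null fields (Theorem \ref{gradient}).

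The simplification has two sources. First, every use of strong causality reduces to one elementary observation, Lemma \ref{noreturn}, so no limit curves are needed. Second, a field $Y$ conjugate to a null Killing field $X$ gives the invariant \emph{timelike} field $Y-\frac12(1+g(Y,Y))X$. Properness then follows from the triangle inequality, and the Brinkmann coordinates can be written down together with their inverse. This removes from the proof of (C) the appeal to (B), the splitting result borrowed from \cite{LS}, and the passage to the quotient of a null hypersurface. Beyond elementary Lorentzian geometry, our proofs of (A) and (C) use only the textbook Theorem \ref{quotient}.

Several of the ideas are not ours. Obtaining properness from an invariant Riemannian metric goes back to Harris \cite{Harris}. It also appears in \cite[Thm.~II.8]{CF}, and \cite[Prop.~V.3]{CF} builds such a metric from a conjugate field by a longer computation, although (C) is not proved that way there. The argument for Theorem \ref{A}(b) is the last step of the proof of (A) in \cite{CF}; we only observe that it suffices by itself. Further credits are given where they apply.

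The paper is arranged as follows. Section \ref{prelim} fixes notation for flows. Section \ref{top} proves (A), disproves (B) and establishes its replacements. Section \ref{brink} proves (C) and constructs the flat counterexample. Section \ref{final} records the consequences for results that depend on (B) and (C).

\section{Generalities on flows: preliminaries \& notation}\label{prelim}

Manifolds are smooth, Hausdorff and second countable, and a spacetime is a connected time-oriented Lorentzian manifold. Throughout, $X$ is a smooth complete causal vector field, so it has no zeros. We abbreviate $\rho_t(p)$ to $tp$ and write $\R p$ for the orbit of $p$.

Following Palais \cite{Palais}, $\rho$ is \emph{proper} if $\{t: tK\cap K\neq\emptyset\}$ is bounded for every compact $K\subseteq M$. It is \emph{Cartan} if every point has a neighborhood $K$ for which this set is bounded.

\begin{definition}
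A pair $(p,q)\in M\times M$ is \emph{divergent} if there are sequences $p_k\to p$ and $t_k\to+\infty$ with $t_kp_k\to q$.
\end{definition}

In topological dynamics, $q$ is said to lie in the positive prolongational limit set of $p$ \cite{BS}. The set $\{t:tK\cap K\ne\emptyset\}$ is symmetric under $t\mapsto-t$. Hence $\rho$ is proper if and only if there is no divergent pair, and Cartan if and only if there is none of the form $(p,p)$. A periodic point $p$ gives a divergent pair $(p,p)$, so either property implies that $\rho$ is free.

The following is the quotient manifold theorem \cite[Thm.~9.16]{Lee}, combined with the triviality of principal $\R$-bundles \cite[Thm.~I.5.7]{KN}.

\begin{theorem}\label{quotient}
If $\rho$ is proper, then $M/\R$ is a manifold, and there is a diffeomorphism $M\to\R\times M/\R$ which turns $\rho$ into translation of the first factor.
\end{theorem}

A \emph{slice} is a hypersurface $\Sigma$ which is transverse to $X$ and meets each orbit in exactly one point.\footnote{Transversality is tacit in the definition in \cite{CF}. It is used there in the proofs of Prop.~II.11, Prop.~V.10 and Thm.~V.11.} By Theorem \ref{quotient}, a proper flow has a slice. If $\rho$ is free and $\Sigma$ is a slice, then $(t,x)\mapsto tx$ is a bijective local diffeomorphism $\R\times\Sigma\to M$, hence a diffeomorphism. In that situation:
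\begin{itemize}
\item[(S1)] The $\R$-coordinate is a smooth function $v$ on $M$ with $Xv=1$.
\item[(S2)] A vector field $W$ along $\Sigma$ extends, by $W_{tx}=d\rho_t(W_x)$, to a field on $M$ commuting with $X$. If $W$ is tangent to $\Sigma$ and complete, the extension is complete.
\end{itemize}

\section{The Splitting Problem I: Causality and Properness}\label{top}

We write $\ll$ and $\le$ for the chronological and causal relations. Recall that $(M,g)$ is \emph{strongly causal} if, for each neighborhood $N$ of any point $z$, all causal curves with both endpoints close enough to $z$ lie in $N$. Such a spacetime is \emph{causal}, that is, it has no closed causal curves. Properness is unaffected by $X\mapsto-X$, so in this section $X$ is taken future-directed.

\begin{lemma}\label{noreturn}
If $(M,g)$ is strongly causal, there are no sequences $(x_k)$, $(y_k)$ converging to the same point and satisfying $\rho_1(x_k)\le y_k$ for all large $k$.
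\end{lemma}

\begin{proof}
Let $z$ be the common limit. By causality $\rho_1(z)\neq z$, so $z$ has a neighborhood $N$ with $\rho_1(z)\notin\overline N$. Since $x_k\le\rho_1(x_k)\le y_k$, strong causality gives $\rho_1(x_k)\in N$ for large $k$. In the limit $\rho_1(z)\in\overline N$, a contradiction.
\end{proof}

A pair $(p,r)$ is \emph{weakly ancestral} if $\R p\subseteq\overline{I^-(r)}$. The next theorem contains (A). Its second part needs no causality assumption.

\begin{theorem}\label{A}
\textup{(a)} If $(M,g)$ is strongly causal, then $\rho$ is free and Cartan.

\textup{(b)} If there are no weakly ancestral pairs, then $\rho$ is free and proper, and $M$ is diffeomorphic to $\R\times M/\R$.
\end{theorem}

\begin{proof}
(a) If $(p,p)$ were divergent, $x_k=p_k$ and $y_k=t_kp_k$ would contradict Lemma \ref{noreturn}.

(b) Suppose $(p,q)$ is divergent, and pick $r\gg q$. For each $t\in\R$ we have $tp_k\le t_kp_k\ll r$ when $k$ is large, so $tp\in\overline{I^-(r)}$. Thus $(p,r)$ is weakly ancestral, contrary to assumption. So $\rho$ is proper and Theorem \ref{quotient} applies.
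\end{proof}

We now turn to conformal Killing fields. The following spacetime and vector field are classical: they are two-dimensional anti-de Sitter space and the generator of Poincar\'e time translations (see, e.g., \cite{SS}).

\begin{example}[Statement (B) is false]\label{ads}
Let
\[
M=\{(a,b)\in\R^2: 0<b-a<\pi\},\qquad g=-\frac{da\,db}{\sin^2(b-a)},\qquad X=\sin^2\!a\;\partial_a+\sin^2\!b\;\partial_b,
\]
with $\partial_a+\partial_b$ future-directed. This spacetime is conformal to an open subset of the Minkowski plane, so it is strongly causal.

The field $X$ has no zeros in $M$, because $a$ and $b$ cannot both be multiples of $\pi$. Its components are nonnegative, so it is future-directed causal. It is bounded on $\R^2$ and tangent to the two lines bounding $M$, so it is complete on $M$. It is Killing, because $L_X(da\,db)=(\sin2a+\sin2b)\,da\,db$ and
\[
X\bigl(\log\sin^2(b-a)\bigr)=2\cot(b-a)\,(\sin^2b-\sin^2a)=2\cos(b-a)\sin(b+a)=\sin2a+\sin2b .
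\]

Where $a,b\in(0,\pi)$, the map $\rho_t$ subtracts $t$ from both $\cot a$ and $\cot b$. Let $\operatorname{arccot}$ take values in $(0,\pi)$. Then, as $k\to\infty$,
\[
p_k:=\bigl(\operatorname{arccot}k,\tfrac\pi2\bigr)\to p:=\bigl(0,\tfrac\pi2\bigr),\qquad
\rho_k(p_k)=\bigl(\tfrac\pi2,\operatorname{arccot}(-k)\bigr)\to q:=\bigl(\tfrac\pi2,\pi\bigr).
\]
Both limits lie in $M$, so $\rho$ is not proper. The orbit of $p$ stays in $\{a=0\}$ and misses $q$. The orbits $\R p_k$ therefore have two distinct limits in $M/\R$. So $M/\R$ is not Hausdorff, and $M$ is not even homeomorphic to $\R\times M/\R$.

The product with Euclidean $\R^{n-2}$ is a counterexample in dimension $n$. It is stably causal, hence strongly causal, because $a+b$ has timelike gradient.
\end{example}

\begin{remark}
The example locates a faulty step in the argument for (B) in \cite{CF}. That argument uses coordinates in which two small transversals through $p$ and $q$ are level sets of $s$, while $r>0$ labels the orbits and tends to $0$ at $p$ and $q$. It then divides by $g(\partial_s,\partial_r)$, which is claimed not to vanish between the transversals. Here $\partial_r$ points into $\{a>0\}$ near $p$ and into $\{b<\pi\}$ near $q$. Since $\partial_s$ is a positive multiple of $X$, the coefficient is negative at one end of the orbit segment and positive at the other.
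\end{remark}

The hypothesis missing from (B) is the following one.

\begin{theorem}\label{criterion}
Let $(M,g)$ be strongly causal and let $X$ be conformal Killing. Then $\rho$ is proper if and only if $X$ commutes with some timelike vector field.
\end{theorem}

\begin{proof}
Let $Z$ be timelike with $[X,Z]=0$. If $L_Xg=fg$, then $X(g(Z,Z))=f\,g(Z,Z)$. So $\rho$ preserves $\hat g:=g/|g(Z,Z)|$, and hence it preserves the Riemannian metric
\[
\hat g+2\,\hat g(Z,\cdot)\otimes\hat g(Z,\cdot)
\]
and its distance function $d$. If $(p,q)$ were divergent, we would have
\begin{equation}\label{triangle}
d(t_kp,q)\le d(p,p_k)+d(t_kp_k,q)\to0 .
\end{equation}
Pass to a subsequence with $t_{k+1}\ge t_k+1$. Then $x_k=t_kp$ and $y_k=t_{k+1}p$ contradict Lemma \ref{noreturn}.

Conversely, if $\rho$ is proper, extend a timelike field along a slice by (S2). The extension is timelike because each $\rho_t$ is conformal.
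\end{proof}

Nothing further from this section is needed for the proof of (C).

\begin{remark}\label{weaker}
In Theorem \ref{criterion}, strong causality can be replaced by the condition that no forward orbit lies in a compact set. This holds in every distinguishing spacetime \cite[Prop.~6.4.8]{HE}. To see why it suffices, we continue from (\ref{triangle}) with the classical argument of Weil for one-parameter subgroups of locally compact groups.

Choose $\varepsilon>0$ so small that $K=\{x\in\overline{\R p}:d(x,q)\le\varepsilon\}$ is compact. Given $x\in K$, choose $s$ with $d(x,sp)<\varepsilon/2$. Then $d((t_k-s)x,q)<\varepsilon$ for large $k$. By compactness there is a $T$ such that every $x\in K$ satisfies $\tau x\in K$ for some $\tau\in[1,T]$. The orbit of $p$ enters $K$, and from then on it stays in the compact set $\rho([0,T]\times K)$. This is the excluded behavior.
\end{remark}

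Our second replacement for (B) asks for an invariant function instead of an invariant vector field. It applies with $u=0$ when $X$ is timelike, and it applies whenever $X=-\nabla u$ is null. In particular, (B) does hold for a parallel null field on a simply connected spacetime.

\begin{theorem}\label{gradient}
Let $(M,g)$ be strongly causal and let $X$ be conformal Killing. Suppose there is $u\in C^\infty(M)$ such that $Xu=0$ and $\nabla u$ is a negative multiple of $X$ at every point where $X$ is null. Then $\rho$ is proper.
\end{theorem}

\begin{proof}
Each $\rho_t$ is conformal and preserves $X$, so it preserves $\ll$ and $\le$.

\emph{Step 1. If $c:[0,1]\to M$ is smooth and $du(c')>0$, then $c(0)\ll\rho_\lambda(c(1))$ for some $\lambda$.} This is the usual lifting of a path to a timelike curve (cf. \cite{HL,Min}). Wherever $X$ is null we have $g(X,c')<0$. So at each $s\in[0,1]$, whether $X$ is null or timelike there, $c'(s)+\lambda X$ is future-directed timelike for large $\lambda$. The set of $s$ where this holds is open and grows with $\lambda$, so one $\lambda$ works on all of $[0,1]$. The curve $s\mapsto\rho_{\lambda s}(c(s))$ has velocity $d\rho_{\lambda s}(c'+\lambda X)$ and is therefore future-directed timelike.

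Now suppose $(p,q)$ is divergent and put $q_k=t_kp_k$. Then $u(q_k)=u(p_k)$ and $u(q)=u(p)$.

\emph{Step 2. The sequences can be chosen so that either every orbit $\R p_k$ meets $I^-(p)$, or every one meets $I^+(q)$.} If $X$ is timelike at $p$, then $\rho_{-1}(p_k)\ll p$ for large $k$. If it is timelike at $q$, then $q\ll\rho_1(q_k)$ for large $k$.

Otherwise $du\neq0$ at $p$ and $q$, and both points have convex charts in which $u$ is a coordinate. Keeping $t_k$ fixed, move each $p_k$ so that $u(p_k)\neq u(p)$, by so little that still $p_k\to p$ and $q_k\to q$. If $u(p_k)<u(p)$ for infinitely many $k$, apply Step 1 to the coordinate segment from $p_k$ to $p$. If not, then $u(q_k)>u(q)$ for large $k$, and we apply it to the segment from $q$ to $q_k$.

\emph{Step 3. Both alternatives are impossible.} Suppose $s_kp_k\ll p$ for all $k$, with $s_k\in\R$. For each $k$ choose $m=m(k)\ge k$ so large that $s_kp_k\ll p_m$ and $s_k+t_m\ge t_k+1$. Then
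\[
\rho_1(q_k)\le(s_k+t_m)p_k\ll q_m,
\]
which contradicts Lemma \ref{noreturn} at $q$. Suppose instead that $q\ll s_kp_k$ for all $k$. Choose $m=m(k)\ge k$ with $q_m\ll s_kp_k$ and $t_m\ge s_k+1$. Then
\[
\rho_1(p_m)\ll(s_k+1-t_m)p_k\le p_k,
\]
which contradicts Lemma \ref{noreturn} at $p$.
\end{proof}

\section{The Splitting Problem II: the Global Form of Brinkmann Spacetimes}\label{brink}

A \emph{Brinkmann spacetime} is a spacetime with a complete parallel null vector field $X$. The following notions are those of \cite{CF}.

\begin{definition}
A vector field $Y$ is \emph{conjugate} to $X$ if $[X,Y]=0$ and $g(X,Y)=1$. The spacetime is \emph{transversally complete} if some conjugate field is complete. The flow $\rho$ is \emph{null-polar} if some slice carries a complete tangent vector field $W$ with $g(X,W)=1$.
\end{definition}

\begin{definition}
A \emph{standard Brinkmann spacetime} is a product $\R^2\times Q$, with coordinates $(V,U)$ on $\R^2$ and metric
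\begin{equation}\label{standard}
\tilde g=dU\otimes(dV+H\,dU+\Omega)+(dV+H\,dU+\Omega)\otimes dU+\gamma .
\end{equation}
Here the function $H$, the $1$-form $\Omega$ and the symmetric tensor $\gamma$ are independent of $V$. Both $\Omega$ and $\gamma$ annihilate $\partial_V$ and $\partial_U$, and $\gamma$ is positive definite on the vectors tangent to $Q$.
\end{definition}

\begin{theorem}\label{C}
Let $(M,g)$ be a Brinkmann spacetime satisfying one of the following:
\begin{itemize}
\item[i)] it is causal and $\rho$ is null-polar;
\item[ii)] it is strongly causal and transversally complete.
\end{itemize}
Then there is an isometry from a standard Brinkmann spacetime onto the universal cover $(\overline M,\overline g)$ which sends $\partial_V$ to the lift of $X$.
\end{theorem}

\begin{proof}
\emph{Step 1. On $M$ there are a complete conjugate field $Y$ and a smooth function $v$ with $Xv=1$.}

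In case (i), $\rho$ is free by causality. Then (S1) gives $v$, and (S2) extends $W$ to a complete field $Y$ commuting with $X$. Since $\rho$ is isometric, $g(X,Y)$ is constant along orbits, so it equals $1$.

In case (ii), $Y$ is given. Since $X$ is Killing, $X(g(Y,Y))=0$. So the field
\[
Z=Y-\tfrac12\bigl(1+g(Y,Y)\bigr)X
\]
commutes with $X$, and $g(Z,Z)=-1$. By Theorem \ref{criterion}, $\rho$ is proper. It is therefore free and has a slice, and (S1) gives $v$.

\emph{Step 2. The coordinates.} Lift $X$, $Y$ and $v$ to $\overline M$, keeping their names. The lifted fields are complete, and their flows $\rho$ and $\sigma$ commute. The form $\overline g(X,\cdot)$ is parallel, hence closed, hence equal to $du$ for some function $u$ on $\overline M$. We have
\[
Xu=0,\qquad Yu=1,\qquad Xv=1 .
\]
In particular $du$ and $dv$ are everywhere independent, so $Q=\{u=v=0\}$ is a submanifold of codimension two. The same identities show that
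\[
\Phi:\R^2\times Q\to\overline M,\qquad \Phi(V,U,x)=\sigma_U(\rho_V(x)),
\]
has the smooth inverse $p\mapsto(V,U,x)$ given by
\[
U=u(p),\qquad V=v(\sigma_{-U}(p)),\qquad x=\rho_{-V}(\sigma_{-U}(p)).
\]
So $\Phi$ is a diffeomorphism with $u\circ\Phi=U$. Since the flows commute, $\Phi_*\partial_V=X$.

\emph{Step 3. The metric.} By Step 2, $\tilde g:=\Phi^*\overline g$ is independent of $V$ and satisfies $\tilde g(\partial_V,\cdot)=dU$. Put
\[
H=\tfrac12\,\tilde g(\partial_U,\partial_U),\qquad \Omega=\tilde g(\partial_U,\cdot)-dV-2H\,dU,
\]
and define $\gamma$ by (\ref{standard}). All three are independent of $V$, and substitution shows that $\Omega$ and $\gamma$ annihilate $\partial_V$ and $\partial_U$. On vectors tangent to $Q$, $\gamma$ agrees with $\tilde g$. A nonzero such vector is orthogonal to the null vector $\partial_V$ and not proportional to it, so it is spacelike. Thus $\tilde g$ is a standard Brinkmann metric.
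\end{proof}

\begin{remark}
Strong causality entered only through Theorem \ref{criterion}. By Remark \ref{weaker}, alternative (ii) may be weakened to ``distinguishing and transversally complete''. This is the causal condition of the stationary theorem of \cite{JS}.
\end{remark}

The field in Example \ref{ads} changes causal character, so one might hope that (B) survives for null fields. It does not, even for Brinkmann spacetimes. The construction below glues two flat slabs by Galilean boosts, realized as isometries of Minkowski space as in \cite{DBKP}.

\begin{example}[Statement (B) is false for parallel null fields]\label{flat}
Give $\R^3$ the Minkowski metric $-2\,du\,dv+dx^2$, with $\partial_v$ future-directed. Both $u$ and $v$ are nondecreasing along future-directed causal curves. Let $A$ and $B$ be two copies of the slab $\{|x|<1\}$, with coordinates $(u,x,v)$ on $A$ and $(u',x',v')$ on $B$. For $k\ge1$ put $w_k=4^k$, and define $\psi_k(u,x,v)=(u',x',v')$ by
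\[
u'=u-\frac8{w_k},\qquad x'=x+w_ku-4,\qquad v'=v+w_kx+\tfrac12w_k^2u-4w_k .
\]
Each $\psi_k$ is an isometry of Minkowski space preserving $\partial_v$. It satisfies $w_ku=4+x'-x$ and $v-v'=w_k\bigl(2-\frac12(x+x')\bigr)$. So on the open set $D_k=A\cap\psi_k^{-1}(B)$,
\begin{equation}\label{ranges}
2<w_ku<6,\qquad -6<w_ku'<-2,\qquad w_k<v-v'<3w_k .
\end{equation}
In particular the sets $D_k$ are pairwise disjoint, and so are their images $\psi_k(D_k)$. Let $M$ be obtained from $A\sqcup B$ by identifying $D_k$ with $\psi_k(D_k)$ for every $k$.

\emph{$M$ is a Brinkmann spacetime.} The graph of each $\psi_k|_{D_k}$ is closed in $A\times B$. These graphs form a locally finite family, since $v-v'>w_k$ on the $k$-th one. Their union is therefore closed, which means that $M$ is Hausdorff. The gluing is isometric and commutes with translation in $v$. So $M$ is a connected flat spacetime on which $X=\partial_v=\partial_{v'}$ is complete, parallel and null.

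\emph{The flow is not proper.} The points $p_k=(4/w_k,0,0)\in A$ converge to the origin of $A$. The point $\rho_{2w_k}(p_k)=(4/w_k,0,2w_k)$ is identified with $(-4/w_k,0,0)\in B$, and these points converge to the origin of $B$. The two origins thus form a divergent pair. They lie on different orbits, because no $D_k$ meets $\{u=0\}$. So $M/\R$ is not Hausdorff.

\emph{$M$ is strongly causal.} Let $N\subset A$ be a chronological diamond of Minkowski space on which $v$ varies by less than $1$. Such diamonds form a basis for the topology of $A$. We show that a future-directed causal curve $c$ in $M$ with endpoints in $N$ lies in $N$.

Cut $c$ into finitely many arcs lying alternately in $A$ and in $B$, the first and last in $A$. Along an $A$-arc, $v$ does not decrease. A $B$-arc runs from a point $y\in D_k$ to a point $z\in D_l$. Since $u'$ does not decrease along it, (\ref{ranges}) forces $l\ge k$.
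\begin{itemize}
\item If $l=k$, then $\psi_k^{-1}$ carries the arc to a causal curve of Minkowski space from $y$ to $z$, so $v(z)\ge v(y)$.
\item If $l>k$, then $v'(z)\ge v'(y)$ and (\ref{ranges}) give $v(z)-v(y)>w_l-3w_k>1$.
\end{itemize}
The total increase of $v$ is less than $1$, so the second case never occurs. Replacing each $B$-arc by its image under the corresponding $\psi_k^{-1}$, we obtain a causal curve of Minkowski space with endpoints in $N$. This curve lies in $N\subset A$. Each replaced arc thus lies in $A\cap\psi_k^{-1}(B)=D_k$, where it is identified with the original arc. Hence $c$ lies in $N$.

For a diamond in $B$, exchange the roles of the slabs and use $v'$ in place of $v$. An $A$-arc from $y\in D_k$ to $z\in D_l$ has $l\le k$ by (\ref{ranges}), and if $l<k$ then $v'(z)-v'(y)>w_k-3w_l>1$. The rest of the argument is the same, with $\psi_k$ in place of $\psi_k^{-1}$.

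Adding Euclidean coordinates on which the $\psi_k$ act trivially gives such an example in every dimension $n\ge3$, with the same proof.
\end{example}

\section{Consequences for related results}\label{final}

Statement (C) was intended in \cite{CF} as the first step towards a rigidity theorem for gravitational plane waves. It is used for that purpose by Costa e Silva, Flores and Herrera \cite{CFH}, and in Cairo's recent proof of the rigidity conjecture \cite{Cairo}. Theorem \ref{C} shows that these uses of (C) are unaffected by the failure of (B).

Two other statements in \cite{CF} do fail with (B). Remark III.17 there conjectures that a complete causal conformal Killing field on a strongly causal spacetime has no weakly ancestral pairs. By Theorem \ref{A}(b), both of our examples have such pairs. The last assertion of Corollary V.4 there is that a complete null Killing field on a strongly causal spacetime has a conjugate field. Example \ref{flat} has none: the field $Z$ in the proof of Theorem \ref{C} can be formed from any conjugate field, complete or not, and it would make the flow proper.

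\begin{thebibliography}{99}

\bibitem{BS} N.P. Bhatia and G.P. Szeg\H{o}, \emph{Stability Theory of Dynamical Systems}, Springer, Berlin (1970).

\bibitem{Cairo} H. Cairo, \emph{On the causality of gravitational pp-wave spacetimes: A null version of Anderson's rigidity theorem}, arXiv:2610.03749 (2026).

\bibitem{CF} I.P. Costa e Silva and J.L. Flores, \emph{On the splitting problem for Lorentzian manifolds with an $\R$-action with causal orbits}, arXiv:1605.02345; Ann. Henri Poincar\'e \textbf{18} (2017) 1635--1670.

\bibitem{CFH} I.P. Costa e Silva, J.L. Flores and J. Herrera, \emph{Rigidity of geodesic completeness in the Brinkmann class of gravitational wave spacetimes}, arXiv:1605.03619 (2016).

\bibitem{DBKP} C. Duval, G. Burdet, H.P. K\"unzle and M. Perrin, \emph{Bargmann structures and Newton--Cartan theory}, Phys. Rev. D \textbf{31} (1985) 1841--1853.

\bibitem{Harris} S.G. Harris, \emph{Conformally stationary spacetimes}, Class. Quantum Grav. \textbf{9} (1992) 1823--1827.

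\bibitem{HL} S.G. Harris and R.J. Low, \emph{Causal monotonicity, omniscient foliations and the shape of space}, Class. Quantum Grav. \textbf{18} (2001) 27--43.

\bibitem{HE} S.W. Hawking and G.F.R. Ellis, \emph{The Large Scale Structure of Space-time}, Cambridge University Press, Cambridge (1973).

\bibitem{JS} M.A. Javaloyes and M. S\'anchez, \emph{A note on the existence of standard splittings for conformally stationary spacetimes}, Class. Quantum Grav. \textbf{25} (2008) 168001.

\bibitem{KN} S. Kobayashi and K. Nomizu, \emph{Foundations of Differential Geometry}, Vol.~1, Wiley, New York (1963).

\bibitem{Lee} J.M. Lee, \emph{Introduction to Smooth Manifolds}, Springer, New York (2003).

\bibitem{LS} T. Leistner and D. Schliebner, \emph{Completeness of compact Lorentzian manifolds with abelian holonomy}, Math. Ann., DOI 10.1007/s00208-015-1270-4 (2015).

\bibitem{Min} E. Minguzzi, \emph{Eisenhart's theorem and the causal simplicity of Eisenhart's spacetime}, Class. Quantum Grav. \textbf{24} (2007) 2781--2807.

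\bibitem{Palais} R. Palais, \emph{On the existence of slices for actions of non-compact Lie groups}, Ann. Math. \textbf{73} (1961) 295--323.

\bibitem{SS} M. Spradlin and A. Strominger, \emph{Vacuum states for $AdS_2$ black holes}, J. High Energy Phys. \textbf{11} (1999) 021.

\end{thebibliography}
\end{document}
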